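\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title{The Abelian Automorphism Groups of Minimal Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donoso, Durand, Maass and Petite asked which countable groups are automorphism groups of minimal subshifts of subexponential complexity. We answer their question for abelian groups: every countable abelian group which is not a torsion group is the full automorphism group of a minimal, uniquely ergodic binary subshift of zero entropy. Moreover, any element of infinite order can be chosen to act as the shift. It follows that every countable abelian group is the automorphism group of such a subshift modulo the powers of the shift.
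\end{abstract}

\section{Introduction and Main Results}

A \emph{subshift} is a non-empty closed set $X$ of two-sided sequences over a finite alphabet which is mapped onto itself by the shift $\sigma$, where $(\sigma x)_n=x_{n+1}$. It is \emph{minimal} if it contains no smaller subshift. An \emph{endomorphism} of $X$ is a continuous map $X\to X$ commuting with $\sigma$, and the invertible endomorphisms form the \emph{automorphism group} $\Aut(X)$. By the Curtis--Hedlund--Lyndon theorem \cite{H}, every endomorphism $\varphi$ is a block code: there are $r\geq0$ and a function $\Phi$ such that $(\varphi x)_n=\Phi(x_{n-r},\dots,x_{n+r})$. Hence $\Aut(X)$ is countable. If $X$ is infinite, $\Aut(X)$ contains an element of infinite order, namely $\sigma$.

Donoso, Durand, Maass and Petite \cite[Question 6.1]{DDMP1} asked, for a countable group $G$ which need not be finitely generated, whether there is a minimal subshift of subexponential complexity (that is, of zero topological entropy) with $\Aut(X)\cong G$. We show that for abelian groups and infinite subshifts the two restrictions above are the only ones. Precisely, \emph{if $G$ is a countable abelian group and $t\in G$ has infinite order, then there are a minimal, uniquely ergodic subshift $X\subseteq\{0,1\}^{\Z}$ of zero entropy and an isomorphism $G\to\Aut(X)$ sending $t$ to $\sigma$} (Theorem 4.2.3). Non-abelian groups are not treated here.

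Several special cases were known. Boyle, Lind and Rudolph \cite[Example 3.9]{BLR} embedded $\Q$ in the automorphism group of a minimal subshift by adjoining roots of the shift one after another, and outlined how to obtain $\Q$ exactly. Salo \cite{S} realized an infinitely generated subgroup of $\Q$ by a Toeplitz subshift. The groups $\Z^d$ were realized in \cite{DDMP1}, and the infinite finitely generated abelian groups with cyclic torsion subgroup were realized by Toeplitz subshifts in \cite{DDMP2}. The closest general result is due to Pavlov and Schmieding \cite{PS}: every countable locally finite group is $\Aut(X)/\langle\sigma\rangle$ for some minimal subshift $X$ of very low complexity. Realization results for minimal systems which need not be subshifts can be found in \cite{CP,Zu}.

An abelian group which is locally finite modulo $\langle\sigma\rangle$ has torsion-free rank one, and taking products of subshifts naturally leads to direct sums. A countable abelian group, however, need not be a direct sum of groups of rank at most one. For instance, all pure subgroups of the $p$-adic integers are indecomposable. Our construction uses no decomposition of $G$.

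In Section 2 we describe the endomorphisms of a subshift which codes a group rotation by a function $f$. They correspond to the translations of $f$ that can be computed from finitely many shifts of $f$. Such codings are standard, under the name of semicocycle extensions (see \cite{Do}). Restricting automorphisms by means of the singular set is also a known method, used for example in \cite{CQY} and \cite{GP}.

In Section 3 we embed $G$ in a product of circles and solenoids and construct $f$. We choose a free abelian subgroup $N$ such that $G/(\Z t\oplus N)$ is a torsion group. Each generator of $N$ gets its own solenoid, in which all of $G$ moves along the same lines as $t$. The torsion quotient is handled by a nested family of sets modelled on the $(C,F)$-construction of ergodic theory (see \cite{Da}).

In Section 4 we analyze the singularities of $f$ and prove that the translations which define block codes are exactly the elements of $G$.

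\section{Codings of Rotations and Their Endomorphisms}

In this section $K$ is a compact metrizable abelian group and $t\in K$ generates a dense subgroup.

A \emph{step function} is a locally constant function with finitely many values, defined on a dense open subset of $K$. Two step functions \emph{agree} on an open set $U$ if they coincide at all points of $U$ where both are defined. It is enough to check this on a dense subset of $U$. We identify step functions which agree on $K$.

A point is \emph{regular} for a step function $u$ if $u$ agrees with a constant near it, and \emph{singular} otherwise. The set $\Sing(u)$ of singular points is closed and nowhere dense, and we regard $u$ as defined on its whole complement. For $k\in K$ we write $u^k(\theta)=u(\theta+k)$, so that $\Sing(u^k)=\Sing(u)-k$. A \emph{combination} of step functions $u_1,\dots,u_q$ is a step function $\Phi(u_1,\dots,u_q)$, where $\Phi$ is any function. Its singular set is contained in $\bigcup_i\Sing(u_i)$.

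Fix a step function $f$ with values in $\{0,1\}$. Let $\mathcal A(f)$ be the class of combinations of finitely many of the functions $f^{it}$, $i\in\Z$, and put
\[
E(f)=\{k\in K: f^k\in\mathcal A(f)\}.
\]
Translation by an element of $E(f)$ maps $\mathcal A(f)$ into itself. Therefore $E(f)$ is closed under addition. We call $f$ \emph{aperiodic} if $f^k\neq f$ for all $k\neq0$.

\textbf{Lemma 2.1:} If $f$ is aperiodic and $\theta\neq\theta'$, then some $f^{it}$ is regular at $\theta$ and $\theta'$ and takes different values there.

\textbf{Proof:} Let $k=\theta'-\theta$. The points at which $f$ and $f^k$ are regular and different form a non-empty open set. It contains $\theta+it$ for some $i$. $\blacksquare$

\textbf{Lemma 2.2:} Let $f$ be aperiodic. If a step function $u$ agrees near every point of $K$ with some member of $\mathcal A(f)$, then $u\in\mathcal A(f)$.

\textbf{Proof:} For every $\theta$ choose an open neighborhood $U_\theta$ on which $u$ agrees with some $a_\theta\in\mathcal A(f)$. For $\theta'\notin U_\theta$, Lemma 2.1 gives a $\{0,1\}$-valued member of $\mathcal A(f)$ which is $1$ near $\theta$ and $0$ near $\theta'$. By compactness, a finite product $b_\theta$ of such functions is $1$ on a neighborhood $V_\theta$ of $\theta$ and $0$ on a neighborhood of $K\setminus U_\theta$.

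Choose $\theta_1,\dots,\theta_q$ such that the sets $V_{\theta_i}$ cover $K$. Wherever all the functions involved are defined, $u$ equals $a_{\theta_i}$ for the least $i$ with $b_{\theta_i}=1$. So $u$ is a combination of members of $\mathcal A(f)$. $\blacksquare$

The set $K_f=K\setminus(\Sing(f)+\Z t)$ is residual. For $\theta\in K_f$ let $x_\theta=(f(\theta+it))_{i\in\Z}$, and let $X_f\subseteq\{0,1\}^{\Z}$ be the closure of the set of these sequences.

\textbf{Theorem 2.3:} Let $f$ be aperiodic. Then $X_f$ is a minimal subshift, and its monoid of endomorphisms is isomorphic to $E(f)$, with $\sigma$ corresponding to $t$. If $\Sing(f)$ has Haar measure zero, then $X_f$ is uniquely ergodic and has zero topological entropy.

\textbf{Proof:} Let $R$ be the closure of $\{(x_\theta,\theta):\theta\in K_f\}$ in $X_f\times K$. If $(x,\theta)\in R$ and $f$ is regular at $\theta+it$, then $x_i=f(\theta+it)$. By Lemma 2.1, $x$ therefore determines $\theta$. So $R$ is the graph of a continuous map $\pi:X_f\to K$. We have $\pi(\sigma x)=\pi(x)+t$, and $\pi^{-1}(\theta)=\{x_\theta\}$ for $\theta\in K_f$. Any subshift contained in $X_f$ is mapped onto $K$, hence contains every $x_\theta$. Thus $X_f$ is minimal.

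Let $\varphi$ be an endomorphism. The continuous function $\pi(\varphi x)-\pi(x)$ is shift invariant, so it is a constant $k$. The map $\varphi\mapsto k$ is a homomorphism of monoids, and
\[
\varphi(x_\theta)=x_{\theta+k}\qquad\text{for }\theta\in K_f\cap(K_f-k).\tag{1}
\]
By minimality, (1) shows that $k$ determines $\varphi$. If $\Phi$ is a local rule for $\varphi$, then (1) gives $f^k=\Phi(f^{-rt},\dots,f^{rt})$, so $k\in E(f)$. Conversely, if $f^k$ has this form, then the block code with local rule $\Phi$ satisfies (1), and by minimality it maps $X_f$ onto itself.

Finally, every invariant probability measure on $X_f$ projects to Haar measure. If $\Sing(f)$ is null, then $K_f$ has full measure. In that case the invariant measure is unique and $\pi$ is a measure-theoretic isomorphism with a rotation. The variational principle gives zero topological entropy. $\blacksquare$

\section{The Construction of the Coding}

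From now on $G$ is a countable abelian group and $t\in G$ has infinite order. We write $\T=\R/\Z$, and $\Z_2$ denotes the $2$-adic integers.

\subsection{The Rotation}

Extend $t$ to a maximal $\Z$-independent family $\{t\}\cup\{e_j:j\in J\}$. The set $J$ may be empty, finite or countably infinite. Let $N$ be the subgroup generated by the $e_j$. This family gives a basis of $G\otimes\Q$. Let $\chi:G\to\Q$ be the coefficient of $t$ in this basis, and $\chi_j:G\to\Q$ the coefficient of $e_j$.

Let $S=(\R\times\Z_2)/\langle(1,-1)\rangle$ be the dyadic solenoid, and denote its elements by $[s,z]$. The homomorphism $\iota:\R\to S$, $\iota(s)=[s,0]$, is injective. The projection $S\to\T$, $[s,z]\mapsto s\bmod1$, has kernel $\Z_2$, and
\[
\iota(\R)\cap\Z_2=\Z.
\]
If $\Delta\subseteq\R$ is an open interval of length less than $1$, then $(s,z)\mapsto[s,z]$ is a homeomorphism from $\Delta\times\Z_2$ onto the part of $S$ lying over $\Delta\bmod1$. The dual group of $S$ is $\Z[1/2]$, the character $q$ taking the value $qs\bmod1$ at $\iota(s)$.

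Since $G/N$ is countable, there are homomorphisms $\eta_m:G\to\T$, indexed by a countable set $I$, whose kernels intersect in $N$. By adding copies of the zero homomorphism we may assume that $I$ is infinite and that $\eta_{m_0}=0$ for some $m_0\in I$. Let $M=I\sqcup J$, and choose numbers $\alpha_m\in(0,1)$, $m\in M$, which together with $1$ are linearly independent over $\Q$. For $m\in I$ choose $\beta_m\in\R$ with $\eta_m(t)+\beta_m=\alpha_m\bmod1$, taking $\beta_{m_0}=\alpha_{m_0}$. Define
\[
\psi_m=\eta_m+\beta_m\chi:G\to\T\quad(m\in I),\qquad
\lambda_j=\chi_j+\alpha_j\chi:G\to\R\quad(j\in J),
\]
and
\[
K=\T^I\times S^J,\qquad
\rho:G\to K,\qquad
\rho(g)=\big((\psi_m(g))_{m\in I},\,(\iota(\lambda_j(g)))_{j\in J}\big).
\]

Let $P:K\to\T^M$ be the natural projection and let $p_m:K\to\T$, $m\in M$, be its coordinates. Put $\Lambda=\ker P=\Z_2^J$ and $\Lambda_j=\{k\in\Lambda:k_j=0\}$. The cosets of $\Lambda$ will be called \emph{fibers}.

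\textbf{Lemma 3.1.1:} The homomorphism $\rho$ is injective, $\rho(t)$ generates a dense subgroup of $K$, and $\rho(G)\cap\Lambda=\rho(N)=\bigoplus_{j\in J}\Z$.

\textbf{Proof:} Suppose that $\rho(g)\in\Lambda$. Then $\alpha_{m_0}\chi(g)\in\Z$, so $\chi(g)=0$ because $\alpha_{m_0}$ is irrational. It follows that $\eta_m(g)=0$ for all $m\in I$, so $g\in N$. On the other hand, $\rho(\sum_jn_je_j)=(n_j)_{j\in J}\in\Lambda$. This proves the first and third claims.

A non-trivial character of $K$ takes at $\rho(t)$ the value $\sum_mq_m\alpha_m\bmod1$, a finite sum with rational coefficients which are not all zero. This value is non-zero, which proves density. $\blacksquare$

We identify $G$ with $\rho(G)$. Since $\chi$ vanishes on $N=G\cap\Lambda$, the value $\chi(g)$ depends only on $P(g)$.

\subsection{Tame Functions}

For each $m\in M$ the group $p_m(G)$ is countable and dense in $\T$. A \emph{wall} is a set $p_m^{-1}(a)$ with $a\in p_m(G)$. An \emph{arc function} is the indicator of a set $p_m^{-1}(A)$, where $A$ is an arc with two distinct endpoints in $p_m(G)$. Translations by $G$ permute the walls and permute the arc functions.

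For $z\in\Z_2\setminus\{0\}$ let $\omega(z)\in\{0,1\}$ be the parity of the $2$-adic valuation of $z$. This is the function that defines the period doubling sequence. It is locally constant and has no limit at $0$. For $j\in J$ and an open interval $\Delta$ of length less than $1$, define a step function on $K$ by
\[
w_{j,\Delta}(\theta)=
\begin{cases}
\omega(z)&\text{if }\theta_j=[s,z]\text{ with }s\in\Delta,\ z\neq0,\\
0&\text{if }p_j(\theta)\notin\overline{\Delta}\bmod1.
\end{cases}
\]
Put
\[
w_j=w_{j,(0,\alpha_j)},\qquad L_j=\{\theta\in K:\theta_j\in\iota([0,\alpha_j])\}.
\]
The function $w_j$ is singular at every point of $L_j$. Near any other point it agrees with a constant or an arc function. The compact set $L_j$ has Haar measure zero, and it meets each fiber either in a single coset of $\Lambda_j$ or not at all.

An \emph{elementary function} is a combination of finitely many arc functions and functions $w_j^{it}$, with $j\in J$ and $i\in\Z$. A step function is \emph{tame at} $\theta$ if it agrees near $\theta$ with an elementary function, and it is \emph{tame} if this holds at every point.

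\textbf{Lemma 3.2.1:} Translations by elements of $G$ map elementary functions to elementary functions.

\textbf{Proof:} We have $w_{j,\Delta}^{\,g}=w_{j,\Delta-\lambda_j(g)}$. So it suffices to show that $w_{j,\Delta}$ is elementary when the endpoints of $\Delta$ lie in $\lambda_j(G)$. Cut $\Delta$ at the integer multiples of $\alpha_j=\lambda_j(t)$. Then $w_{j,\Delta}$ is the sum of the functions $w_{j,\Delta'}$ over the finitely many resulting intervals $\Delta'$. If $\Delta'\subseteq(i\alpha_j,(i+1)\alpha_j)$, then $w_{j,\Delta'}$ is the product of $w_j^{-it}$ and the arc function of $\Delta'\bmod1$ in the coordinate $j$. $\blacksquare$

We want shifts of $f$ to reproduce all the singularities of elementary functions. To organize this, we list the following triples $(L,u,\Lambda')$ and call them \emph{tasks}.
\begin{itemize}
\item For each wall $L=p_m^{-1}(a)$ there is one task $(L,u,\Lambda)$, where $u$ is an arc function in the coordinate $m$ with an endpoint at $a$.
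\item For each $j\in J$ there is the task $(L_j,w_j,\Lambda_j)$.
\end{itemize}
There are countably infinitely many tasks. In each of them $L$ and $u$ are invariant under $\Lambda'$, and
\[
L\cap(L+it)=\emptyset\qquad\text{for }|i|\geq2.\tag{2}
\]
For a wall this holds because $\alpha_m$ is irrational, and for $L_j$ because $\iota$ is injective.

\textbf{Lemma 3.2.2:} Let $(L,u,\Lambda')$ be a task and let $O\subseteq K$ be a non-empty $\Lambda$-invariant open set. There is a tame, $\Lambda'$-invariant step function $v$ with values in $\{0,1\}$ such that:
\begin{enumerate}
\item[(i)] $v$ vanishes outside a compact subset of $O$;
\item[(ii)] for every $\theta\in L$ there is $i\in\Z$ such that $\theta+it\in O$ and $u$ agrees with $v^{it}$ near $\theta$;
\item[(iii)] $\Sing(v)$ is covered by the walls together with finitely many of the sets $L+it$.
\end{enumerate}

\textbf{Proof:} Intersecting $L$ with the preimages of finitely many small closed balls of $\T^M$, write $L$ as a union of compact $\Lambda'$-invariant sets $Y_1,\dots,Y_q$, each of which has a translate inside $O$. For each $a$, the set of $k$ with $Y_a+k\subseteq O$ is open and non-empty, so it contains infinitely many multiples of $t$. We can therefore choose integers $i_1,\dots,i_q$, any two differing by at least $2$, with $Y_a+i_at\subseteq O$. By (2), these compact sets are pairwise disjoint.

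The topology of $K/\Lambda'$ has a basis consisting of finite intersections of sets of the following two kinds. The first kind is $p_m^{-1}(A)$, where $A$ is an open arc with endpoints in $p_m(G)$. The second is needed only when $\Lambda'=\Lambda_j$, and is
\[
\{\theta:\theta_j=[s,z]\text{ with }s\in\Delta,\ z\in V\},
\]
where $\Delta$ is a short open interval with endpoints in $\lambda_j(G)$ and $V\subseteq\Z_2$ is clopen. The indicator of each of these sets agrees near every point with a constant or an arc function.

Choose pairwise disjoint neighborhoods $U_a$ of the sets $Y_a+i_at$, each a finite union of basic sets with closure in $O$. Their indicators are tame and are singular only on walls. Then
\[
v=\sum_{a=1}^q1_{U_a}\,u^{-i_at}
\]
has the required properties. In (ii) we take $i=i_a$ when $\theta\in Y_a$. $\blacksquare$

\subsection{The Function $f$}

Let $G_0=\Z t+N$. The quotient $G/G_0$ is a countable abelian torsion group. Hence there are subgroups $G_0\subseteq G_1\subseteq G_2\subseteq\cdots$ with union $G$, each of finite index in the next. Equalities are allowed.

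Fix a translation invariant metric on $\T^M$ and let $\|y\|$ be the distance from $y$ to $0$. Put $H_0=K$ and $F_0=\{0\}$. For $n\geq1$ we choose inductively a finite set $D_n\subseteq G_n$, a number $0<\varepsilon_n<1/n$ and a non-empty $\Lambda$-invariant open set $O_n$. Writing
\[
H_n=\{\theta\in K:\|P\theta\|<\varepsilon_n\},\qquad
F_n=D_1+\dots+D_n,\qquad C_n=F_n+H_n,
\]
and $C_0=K$, we require the following.
\begin{enumerate}
\item[(a)] $D_n$ contains $0$ and exactly one element of each coset of $G_{n-1}$ in $G_n$, and $\chi$ is injective on $D_n$.
\item[(b)] The closures of $O_n$ and of the sets $d+H_n$, $d\in D_n$, are pairwise disjoint subsets of $H_{n-1}$.
\item[(c)] Every non-zero $y\in P(F_n+F_n-F_n-F_n)$ satisfies $\|y\|>4\varepsilon_n$.
\item[(d)] $C_n$ has Haar measure less than $1/n$, and $C_n\cap(C_n+it)=\emptyset$ for $0<|i|\leq n$.
\end{enumerate}

These choices are possible. Each coset of $G_{n-1}$ contains a coset of $\Z t$. The latter is dense, so it meets $H_{n-1}$ in infinitely many points, and these have distinct values of $\chi$. This lets us choose $D_n\subseteq H_{n-1}$ satisfying (a). Then $F_n$ contains exactly one element of each coset of $G_0$ in $G_n$. Since $G\cap\Lambda=N$, the points $P(a+it)$, for $a\in F_n$ and $i\in\Z$, are all distinct. Take for $O_n$ the preimage of a small ball around a point of $P(H_{n-1})\setminus P(D_n)$. Then (b), (c) and (d) hold for all sufficiently small $\varepsilon_n$.

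By (b), the sets $a+H_n$, $a\in F_n$, have disjoint closures, and $\overline{C_n}\subseteq C_{n-1}$. So
\[
C=\bigcap_{n}C_n
\]
is compact and $\Lambda$-invariant. By (d) it is null, hence nowhere dense. Every $c\in C$ has a unique sequence of \emph{digits} $d_n(c)\in D_n$ such that
\[
c\in s_n(c)+H_n\ \text{ for all }n,\qquad\text{where }s_n(c)=d_1(c)+\dots+d_n(c)
\]
and $s_0(c)=0$. By compactness every sequence of digits occurs. The sets $C\cap(a+H_\ell)$, $a\in F_\ell$, are the \emph{cylinders of level} $\ell$. The images of the cylinders under $P$ form a basis for the topology of $P(C)$.

Enumerate the tasks by the positive integers, without repetitions. Let $n(j)$ be the number of the task $(L_j,w_j,\Lambda_j)$. Let $v_n$ be the function that Lemma 3.2.2 provides for the $n$-th task and the set $O_n$, and define
\[
f(\theta)=\sum_{n\geq1}\ \sum_{b\in F_{n-1}}v_n(\theta-b).
\]

The term with indices $n,b$ is supported in $b+O_n\subseteq C_{n-1}\setminus C_n$, and these sets are pairwise disjoint. Outside $C$ the sum is locally finite. So $f$ is a step function with values in $\{0,1\}$, and by Lemma 3.2.1 it is tame at every point outside $C$. In particular, $\Sing(f)$ is covered by $C$, the walls and the sets $L_j+it$, and has Haar measure zero. Since $0\in F_{n-1}$, the function $f$ agrees with $v_n$ on $O_n$.

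\textbf{Lemma 3.3.1:} (i) If $a,a'\in F_\ell$, then $f^a$ and $f^{a'}$ agree on $H_\ell$.

(ii) If $e\in N$, then $f^e$ and $f$ agree on a neighborhood of $C$.

\textbf{Proof:} On $a+H_\ell$ the only terms of $f$ which can be non-zero are those with $n>\ell$ and $b\in a+D_{\ell+1}+\dots+D_{n-1}$. Thus for $y\in H_\ell$,
\[
f(a+y)=\sum_{n>\ell}\ \sum_{b'\in D_{\ell+1}+\dots+D_{n-1}}v_n(y-b'),
\]
where an empty sum of sets is $\{0\}$. The right side does not involve $a$, which proves (i).

An element $e\in N$ lies in $\Lambda$, and it lies in $\Lambda_j$ for all but finitely many $j$. Each $j$ is used in a single task, so there is $\ell$ such that $v_n^e=v_n$ for all $n>\ell$. The open set $C_\ell$ is invariant under $e$, and only terms with $n>\ell$ contribute on it. This proves (ii). $\blacksquare$

\section{The Automorphism Group of $X_f$ is $G$}

\subsection{The Singularities of $f$}

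We first describe $C$ in terms of $f$ alone. Say that a step function is \emph{finitely determined at} $\theta$ if it agrees near $\theta$ with a step function depending on only finitely many of the coordinates of $K=\T^I\times S^J$. This property passes to combinations. Also, $u^k$ has it at $\theta$ if and only if $u$ has it at $\theta+k$.

\textbf{Lemma 4.1.1:} The function $f$ is finitely determined at $\theta$ if and only if $\theta\notin C$.

\textbf{Proof:} Elementary functions depend on finitely many coordinates, and $f$ is tame outside $C$.

Now let $c\in C$, let $U$ be an open neighborhood of $c$, and let $M'\subseteq M$ be finite. The map $P$ is open, so for all large $n$ the set $P(U)$ contains $P(s_{n-1}(c)+H_{n-1})$. Since $I$ is infinite, we can choose such an $n$ for which the $n$-th task is $(L,u,\Lambda)$, with $L$ a wall in a coordinate $m\in I\setminus M'$. Put $b=s_{n-1}(c)$.

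Take $\theta\in L$ and $i$ as in Lemma 3.2.2(ii). Both $u$ and $v_n$ are $\Lambda$-invariant, so $u$ agrees with $v_n^{it}$ near every point of $\theta+\Lambda$. The fiber $\theta+it+b+\Lambda$ is contained in $b+O_n\subseteq b+H_{n-1}$, so it meets $U$ in some point $\theta'$. Near $\theta'$, the function $f$ is $0$ on one side of the wall $L+it+b$ and $1$ on the other side. Hence $f$ cannot agree on $U$ with a step function which is independent of the coordinate $m$. As $U$ and $M'$ were arbitrary, $f$ is not finitely determined at $c$. $\blacksquare$

\textbf{Lemma 4.1.2:} Let $U$ be a cylinder of level $\ell$ and let $k\in K$ satisfy $U+k\subseteq C$. Then $k\in G+\Lambda$. If $\ell=0$, then $k\in\Lambda$.

\textbf{Proof:} For $c,c'\in U$ and $n\geq1$, consider the element
\[
P\big(s_n(c+k)-s_n(c)-s_n(c'+k)+s_n(c')\big).
\]
Replacing each $s_n(x)$ by $x$ changes it by less than $4\varepsilon_n$ and turns it into $0$. By (c), it is therefore $0$. So
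\[
\kappa_n=P\big(s_n(c+k)-s_n(c)\big)\in P(G)
\]
does not depend on $c\in U$. We have $\kappa_0=0$ and $\kappa_n\to Pk$.

Since $\kappa_n-\kappa_{n-1}=P(d_n(c+k)-d_n(c))$, the rational number
\[
q_n=\chi(d_n(c+k))-\chi(d_n(c))
\]
does not depend on $c\in U$ either. If $n>\ell$, the digit $d_n(c)$ takes every value in $D_n$ as $c$ ranges over $U$. Thus $\chi(D_n)+q_n\subseteq\chi(D_n)$, and this forces $q_n=0$ because $\chi(D_n)$ is a finite subset of $\Q$. By (a), $d_n(c+k)=d_n(c)$, so $\kappa_n=\kappa_{n-1}$. We conclude that $Pk=\kappa_\ell$, which gives both claims. $\blacksquare$

\textbf{Lemma 4.1.3:} Let $k\in\Lambda$, and suppose that $f^k$ is a combination of the functions $f^{it}$ with $|i|\leq r$. Then $k_j\in\Z$ for every $j\in J$, and $k_j=0$ whenever $n(j)>r$. In particular $k\in N$, and if $r=0$ then $k=0$.

\textbf{Proof:} Call a fiber \emph{generic} if it meets no wall and none of the sets $C+it$. The generic fibers form a residual subset of $\T^M$, and translation by $t$ permutes them. Call a coset of $\Lambda_j$ a \emph{$j$-slice} if its $j$-th coordinate lies in $\iota(\R)$. Translations by $G$ map $j$-slices to $j$-slices.

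Let $B$ be a generic fiber. By parts (i) and (iii) of Lemma 3.2.2, $B\cap\Sing(f)$ is empty unless $B\subseteq F_{n(j)-1}+O_{n(j)}$ for some $j\in J$. In the latter case it is a finite union of $j$-slices, because $v_{n(j)}$ is $\Lambda_j$-invariant.

Fix $j$. The set $P(L_j)$ has non-empty interior, so some point of $L_j$ lies in a generic fiber. The function $w_j$ is singular at this point. By Lemma 3.2.2(ii), there is thus a generic fiber $B\subseteq O_{n(j)}$ which meets $\Sing(f)$. Write
\[
B\cap\Sing(f)=\{\theta\in B:\theta_j\in\Sigma\},
\]
where $\Sigma\subseteq\iota(\R)$ is finite and non-empty. As $B+k=B$, the assumption on $f^k$ gives
\[
\{\theta\in B:\theta_j\in\Sigma-k_j\}=B\cap\Sing(f^k)\subseteq
\bigcup_{|i|\leq r}\Big(\big((B+it)\cap\Sing(f)\big)-it\Big).\tag{3}
\]

The right side of (3) is a finite union of slices. Finitely many $j'$-slices with $j'\neq j$ cannot cover a coset of $\Lambda_j$, since $\Z_2$ is infinite. So every coset of $\Lambda_j$ on the left side is one of the $j$-slices on the right side. It follows that $k_j\in\iota(\R)\cap\Z_2=\Z$.

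Suppose now that $n(j)>r$. We have $B\subseteq C_{n(j)-1}$. By (d), for $0<|i|\leq r$ the fiber $B+it$ is disjoint from $C_{n(j)-1}$, and hence from $F_{n(j)-1}+O_{n(j)}$. Thus only $i=0$ contributes $j$-slices to (3). This means that $\Sigma-k_j\subseteq\Sigma$. Since $\Sigma$ is a non-empty finite subset of the torsion-free group $\iota(\R)$, we get $k_j=0$.

The last assertions follow because only finitely many $j$ have $n(j)\leq r$, and none do if $r=0$. $\blacksquare$

\subsection{Proof of the Realization Theorem}

\textbf{Lemma 4.2.1:} The function $f$ is aperiodic.

\textbf{Proof:} If $f^k=f$, then $C+k=C$ by Lemma 4.1.1. So $k\in\Lambda$ by Lemma 4.1.2 with $\ell=0$, and $k=0$ by Lemma 4.1.3 with $r=0$. $\blacksquare$

We may now apply the results of Section 2 to $f$.

\textbf{Lemma 4.2.2:} $G\subseteq E(f)$.

\textbf{Proof:} We first show that elementary functions belong to $\mathcal A(f)$. Recall that $f$ agrees with $v_n$ on $O_n$. By Lemma 3.2.2(ii), for every task $(L,u,\Lambda')$ the function $u$ agrees near each point of $L$ with some $f^{it}$.

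An arc function is locally constant away from two walls. Near a point of one of these walls it agrees with $u$ or $1-u$, where $u$ comes from the task of that wall. By Lemma 2.2, all arc functions belong to $\mathcal A(f)$. The function $w_j$ agrees with some $f^{it}$ near each point of $L_j$, and with a constant or an arc function near every other point. So $w_j\in\mathcal A(f)$ by the same lemma. Hence $\mathcal A(f)$ contains all elementary functions.

Now let $g\in G$ and $\theta\in K$. By Lemma 2.2, it suffices to show that $f^g$ agrees near $\theta$ with a member of $\mathcal A(f)$. If $\theta+g\notin C$, then $f$ is tame at $\theta+g$. By Lemma 3.2.1, $f^g$ is tame at $\theta$, and we are done.

Suppose that $c=\theta+g\in C$. Choose $\ell$ with $g\in G_\ell$, and write $c=a+y$ with $a=s_\ell(c)$ and $y\in H_\ell$. Since $a-g\in G_\ell=F_\ell+N+\Z t$, there are $a'\in F_\ell$, $e\in N$ and $i\in\Z$ such that
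\[
a-g+it=a'+e.
\]
The point $a'+y$ lies in $C$, because it is obtained from $c$ by changing the first $\ell$ digits. Using the two parts of Lemma 3.3.1 in turn, we obtain the following equalities of step functions of $x$ near $0$:
\[
f(\theta+g+x)=f(a+y+x)=f(a'+y+x)=f(a'+e+y+x)=f(\theta+it+x).
\]
So $f^g$ agrees with $f^{it}$ near $\theta$. $\blacksquare$

\textbf{Theorem 4.2.3:} Let $G$ be a countable abelian group and let $t\in G$ have infinite order. There are a minimal, uniquely ergodic subshift $X\subseteq\{0,1\}^{\Z}$ of zero topological entropy and an isomorphism $G\to\Aut(X)$ sending $t$ to $\sigma$. Moreover, every endomorphism of $X$ is an automorphism.

\textbf{Proof:} Take $X=X_f$. The function $f$ is aperiodic and $\Sing(f)$ is null. By Theorem 2.3 and Lemma 4.2.2, it remains to prove that $E(f)\subseteq G$.

Let $k\in E(f)$, and let $f^k$ be a combination of the functions $f^{it}$ with $|i|\leq r$. By Lemma 4.1.1, $f^k$ is finitely determined outside $\bigcup_{|i|\leq r}(C-it)$, and it is not finitely determined at any point of $C-k$. Therefore the closed $\Lambda$-invariant sets
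\[
\{c\in C:c+it-k\in C\},\qquad|i|\leq r,
\]
cover $C$. One of them has non-empty interior in $C$, and being $\Lambda$-invariant it contains a cylinder. By Lemma 4.1.2, $it-k\in G+\Lambda$ for the corresponding $i$.

Hence there is $g\in G$ with $k-g\in\Lambda$. The set $E(f)$ contains $k$ and $-g$ and is closed under addition, so $k-g\in E(f)$. By Lemma 4.1.3, $k-g\in N$. Thus $k\in G$. $\blacksquare$

\textbf{Corollary 4.2.4:} For an abelian group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is countable and is not a torsion group.
\item[(ii)] $G\cong\Aut(X)$ for some infinite minimal subshift $X$.
\item[(iii)] $G\cong\Aut(X)$ for some infinite, minimal, uniquely ergodic binary subshift $X$ of zero entropy.
\end{enumerate}

\textbf{Proof:} Theorem 4.2.3 shows that (i) implies (iii), and (iii) clearly implies (ii). If (ii) holds, then $G$ is countable by the Curtis--Hedlund--Lyndon theorem, and $\sigma$ has infinite order. $\blacksquare$

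A finite minimal subshift is a single periodic orbit. So allowing finite subshifts adds exactly the finite cyclic groups to this list.

\textbf{Corollary 4.2.5:} Every countable abelian group $A$ is isomorphic to $\Aut(X)/\langle\sigma\rangle$ for some minimal, uniquely ergodic subshift $X$ of zero entropy.

\textbf{Proof:} Apply Theorem 4.2.3 to $G=\Z\oplus A$ and $t=(1,0)$. $\blacksquare$

\textbf{Remark:} The theorem also applies to other acting groups. Let $H$ be a subgroup of a countable abelian group $G$ containing an element $t$ of infinite order, and let $X$ be given by Theorem 4.2.3. The action of $H$ on $X$ is minimal and expansive because it contains $\sigma$, so $X$ is conjugate to a subshift over $H$. The action is free, since an automorphism of a minimal system which fixes a point is the identity. Its centralizer contains $G$ and is contained in $\Aut(X)$, so it equals $G$. In particular, every countable abelian group containing $\Z^d$, $d\geq1$, is the automorphism group of a free minimal $\Z^d$-subshift.

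\end{document}
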